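\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ig}{\mathcal{I}_g}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}
\title[Torsion growth via primitive roots]{Torsion growth for random 3-manifolds via primitive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by counting in finite symplectic groups, that homology torsion grows exponentially in the cyclic covers of a random $3$--manifold with positive first Betti number.
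\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Along a tower of finite covers of a closed $3$--manifold, the order of the torsion in first homology grows at most exponentially with the degree. Bergeron and Venkatesh \cite{BV} conjecture that the growth is indeed exponential for congruence towers of arithmetic hyperbolic $3$--manifolds. For cyclic covers the growth rate is known: it is the logarithmic Mahler measure of an Alexander polynomial. This goes back to \cite{Ri,GS,SW} for knots, and the general case is in \cite{R,Le}. The question which remains for cyclic covers is how often this measure is positive.

Baik, Bauer, Gekhtman, Hamenst\"adt, Hensel, Kastenholz, Petri and Valenzuela \cite{B+} answered it in a variant of the random model of Dunfield and Thurston \cite{DT}. Let $V$ be a handlebody of genus $g$ with boundary $S$. A mapping class $\varphi\in\Mod(S)$ determines the closed $3$--manifold $N_\varphi=V\cup_\varphi V$. If $\varphi$ lies in the \emph{Torelli group} $\Ig$, the kernel of the action on $H_1(S;\Z)$, then $H_1(N_\varphi;\Z)=H_1(V;\Z)=\Z^g$, so the first Betti number and the Heegaard genus of $N_\varphi$ both equal $g$. Fix a probability measure $\mu$ on $\Ig$ whose support generates $\Ig$ as a semigroup. A \emph{random $3$--manifold of genus $g$} is said to have a property if the $\mu^{*n}$--probability that $N_\varphi$ has it tends to $1$ as $n\to\infty$.

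This note gives a new proof of the main theorem of \cite{B+}.

\begin{thm}\label{main1}
For $g\geq 3$, homology torsion grows exponentially along a tower of cyclic covers of a random $3$--manifold of genus $g$.
\end{thm}

The full statement is Theorem~\ref{thm:precise}. It contains \cite[Theorem~6.1]{B+} and the variant for homology stabilisers indicated there. It also allows genus $2$, measures of infinite support, and walks on the group generated by separating twists. The second theorem of \cite{B+} follows from the same lemmas.

\begin{thm}\label{main2}
For $g\geq 3$ and $d\geq 1$, all Abelian covers of degree at most $d$ of a random $3$--manifold of genus $g$ have first Betti number $g$.
\end{thm}

From \cite{B+} we keep the first step. The Alexander polynomial $\Delta_\varphi$ is a minor of the matrix by which $\varphi$ acts on the homology of an infinite cyclic cover of $S$ (Section~\ref{sec:covers}), and one has to show that it is rarely zero or a product of cyclotomic polynomials. In \cite{B+} this is done by estimating $|\Delta_\varphi|$ at complex roots of unity. The estimate uses Looijenga's arithmeticity theorem \cite{Lo}, the normal subgroup and superrigidity theorems of Margulis, the work of Benoist--Quint and Gol'dshe\u{\i}d--Margulis on random matrix products, and bounds for the coefficients of cyclotomic polynomials.

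We use none of these. If a product of cyclotomic polynomials vanishes at one primitive root modulo a prime $p$, then it vanishes at all of them (Section~\ref{sec:mahler}). Explicit Dehn twists show that $\Delta_\varphi$ breaks this rule with probability at least $1/(2p)$, and that these chances compound over different primes (Section~\ref{sec:rep}). Since $\sum 1/p$ diverges, the rule is almost always broken at some prime (Section~\ref{sec:proof}). Apart from the formula for the growth rate, which \cite{B+} quotes as well, only textbook facts are needed.

The tools have been used before. Dunfield and Thurston \cite[Section~8]{DT} study the mod $p$ homology of random Heegaard splittings by intersecting Lagrangian subspaces over $\F_p$, and Kowalski \cite[Section~7.6]{K} combines many primes in a sieve. Lubotzky--Meiri \cite{LM} and Malestein--Souto \cite{MS} sieve the Torelli group through its action on double covers, to show that most of its elements are pseudo-Anosov. The action of a separating twist on the homology of an Abelian cover is well known; see \cite{Lo}, \cite{LM} and \cite[Proposition~4.1]{CP}. What we add is the comparison of two primitive roots as a sieving condition, and the observation that it can be handled one coset at a time, without determining the image of the Torelli group.

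\section{Cyclic Covers of Heegaard Splittings}
\label{sec:covers}

This section fixes the notation and computes the Alexander polynomial, following \cite[Section~3]{B+}. Homology has integer coefficients unless stated otherwise. Let $g\geq 2$, and put $h=g-1$ and $R=\Z[t,t^{-1}]$. Fix a surjection $\sigma:\pi_1(S)\to\Z$ which factors through $\pi_1(V)$, and let
\[ \Mod_\sigma=\{\varphi\in\Mod(S)\mid \sigma\circ\varphi_*=\sigma\}\supset\Ig. \]
For $\varphi\in\Mod_\sigma$ the map $\sigma$ extends over both handlebodies, and hence to $\pi_1(N_\varphi)$. Write $S_\infty$, $V_\infty$ and $(N_\varphi)_\infty$ for the infinite cyclic covers given by $\sigma$, with deck group generated by $t$. Write $(N_\varphi)_q$ for the cover given by $\sigma$ mod $q$.

\subsection{The surface}
The values of $\sigma$ on the $g$ handles of $V$ form a primitive vector in $\Z^g$. Handle slides act on it by elementary operations, so by Euclid's algorithm we may take it to be $(0,\dots,0,1)$. Then $V$ is the boundary connected sum of a solid torus $D^2\times S^1$ and a handlebody $V_0$ of genus $h$ on which $\sigma$ vanishes. The surface $Y=S\cap V_0$ has genus $h$ and one boundary component, and $S\setminus Y$ contains a longitude $\beta$ of the solid torus with $\sigma(\beta)=1$.

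Choose a symplectic basis $a_1,\dots,a_h,b_1,\dots,b_h$ of $H_1(Y)=\Z^{2h}$ such that the $a_i$ span the kernel of $H_1(Y)\to H_1(V_0)$. Both in $R^{2h}$ and in $\F_p^{2h}$, we write $L$ for the span of the $a_i$ and $(\cdot,\cdot)$ for the \emph{bilinear} extension of the intersection form of $Y$.

The cover $V_\infty$ is $D^2\times\R$ with disjoint copies $t^jV_0$, $j\in\Z$, attached to it. Its boundary $S_\infty$ is a cylinder in which a row of discs has been replaced by the surfaces $t^jY$. Therefore
\[ H_1(S_\infty)=R^{2h}\oplus\Z z, \]
where $R^{2h}=\bigoplus_j t^jH_1(Y)$ and $z=tz$ is the class of $\partial D^2$. The map $i:H_1(S_\infty)\to H_1(V_\infty)$ is onto, with kernel $L\oplus\Z z$.

\subsection{The Alexander polynomial}
Each $\varphi\in\Mod_\sigma$ has a lift $\widetilde\varphi$ to $S_\infty$, which commutes with $t$ and is unique up to a power of $t$. It preserves $\Z z=\ker(t-1)$, so it acts on $H_1(S_\infty)/\Z z$ by a matrix
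\[ M(\varphi)\in\GL_{2h}(R). \]
Modulo the scalars $t^j$, the map $M$ is a homomorphism. Let $B(\varphi)$ be the $h\times h$ block of $M(\varphi)$ which describes the induced map $L\to R^{2h}/L$, and put
\[ \Delta_\varphi=\det B(\varphi)\in R. \]
The ambiguity by a power of $t$ will play no role.

\begin{lemma}\label{lem:presentation}
The $R$--module $H_1((N_\varphi)_\infty)$ is the cokernel of $B(\varphi)$.
\end{lemma}
\begin{proof}
Apply the Mayer--Vietoris sequence to $(N_\varphi)_\infty=V_\infty\cup_{\widetilde\varphi}V_\infty$. As $S_\infty$ is connected and $i$ is onto, it gives
\[ H_1((N_\varphi)_\infty)=H_1(S_\infty)/(\ker i+\widetilde\varphi_*\ker i)=R^{2h}/(L+M(\varphi)L).\qedhere \]
\end{proof}

\section{The Torelli representation modulo primes}
\label{sec:rep}

From now on $\Gamma$ is a subgroup of $\Mod_\sigma$ which contains the Dehn twists about all separating curves, for instance $\Gamma=\Ig$. For a prime $p$ and $\xi\in\F_p^\times$, reducing $M$ modulo $p$ and setting $t=\xi$ gives a homomorphism
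\[ \rho_\xi:\Gamma\to\PGL_{2h}(\F_p). \]
Let $Z_p=\{x\in\PGL_{2h}(\F_p)\mid xL\cap L\neq 0\}$. By the definition of $B(\varphi)$,
\begin{equation}\label{eq:zero}
\Delta_\varphi(\xi)=0\text{ in }\F_p\quad\Longleftrightarrow\quad\rho_\xi(\varphi)\in Z_p.
\end{equation}
We will find a product of symplectic groups in the joint image of several $\rho_\xi$, and then count the points of $Z_p$ in a coset of one factor.

\subsection{Separating twists}
For a vector $v$ and a scalar $f$, let $\tau_v(f)$ be the transvection $x\mapsto x+f\cdot(x,v)\,v$. Note that $\tau_v(f)\tau_v(f')=\tau_v(f+f')$. Put
\[ u=2-t-t^{-1}. \]

\begin{lemma}\label{lem:twists}
If $v\in\Z^{2h}$ is primitive and $f\in\Z u+\Z u^2$, then $\tau_v(f)=M(\psi)$ for some $\psi\in\Gamma$.
\end{lemma}
\begin{proof}
Since $2-t^2-t^{-2}=4u-u^2$, it is enough to treat $f=2-t^k-t^{-k}$ for $k=1,2$.

Represent $v$ by a non-separating simple closed curve $\gamma$ in $Y$ \cite[Proposition~6.2]{FM}. The complement of $\gamma\cup\beta$ in $S$ is connected, so some simple closed curve $\delta$ crosses each of $\gamma$ and $\beta$ exactly once. Twisting $\delta$ about $\beta$ changes $\sigma(\delta)$ by $\pm1$ and does not affect the crossing with $\gamma$. We may thus assume that $\sigma(\delta)=k$.

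The boundary $c$ of a regular neighbourhood of $\gamma\cup\delta$ is a separating curve, freely homotopic to $\gamma\delta\gamma^{-1}\delta^{-1}$. Lifting this commutator, we see that $c$ has a closed lift $\widetilde c\subset S_\infty$ in the homology class $(1-t^k)v$. The twist about $c$ lifts to the simultaneous twist about the disjoint curves $t^j\widetilde c$. For one of the two directions of twisting, this lift acts on $H_1(S_\infty)$ by
\[ x\mapsto x+\sum_{j\in\Z}(x\cdot t^j\widetilde c\,)\;t^j(1-t^k)v, \]
where the dot is the algebraic intersection number in $S_\infty$. Let $x\in H_1(Y)$. As the translates of $Y$ are disjoint, $x\cdot t^j\widetilde c$ equals $(x,v)$ for $j=0$, equals $-(x,v)$ for $j=-k$, and is zero otherwise. So $x$ is sent to
\[ x+(1-t^{-k})(1-t^k)(x,v)\,v=\tau_v(2-t^k-t^{-k})\,x. \]
Such $x$ span $R^{2h}$ over $R$, and the lemma follows.
\end{proof}

\subsection{Independence}
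Let $\PSp_{2h}(\F_p)$ be the image of $\Sp_{2h}(\F_p)$ in $\PGL_{2h}(\F_p)$.

\begin{proposition}\label{prop:product}
Let $P$ be a finite set of primes. For each $p\in P$ let $\xi_p,\eta_p\in\F_p^\times\setminus\{1\}$ satisfy $\eta_p\neq\xi_p^{\pm1}$. Then the image of
\[ \rho=(\rho_{\xi_p},\rho_{\eta_p})_{p\in P}:\Gamma\to\prod_{p\in P}\PGL_{2h}(\F_p)^2 \]
contains $H=\prod_{p\in P}\PSp_{2h}(\F_p)^2$.
\end{proposition}
\begin{proof}
We show that the image contains each factor of $H$. By symmetry we may consider the one belonging to $\xi_p$. The equation $u(\xi)=u(\eta)$ holds only for $\eta=\xi^{\pm1}$, so $u(\xi_p)$ differs from $u(\eta_p)$ and from $u(1)=0$. Let $e\in\Z$ reduce to $u(\eta_p)$ modulo $p$, and consider
\[ f=n\,u\,(u-e), \]
where the integer $n$ is divisible by all primes in $P\setminus\{p\}$. Then $f$ vanishes at all the chosen points other than $\xi_p$, while $f(\xi_p)$ runs through $\F_p$ as $n$ varies. Moreover, every line in $\F_p^{2h}$ is spanned by the reduction of a primitive integer vector (scale one coordinate to $1$). By Lemma~\ref{lem:twists}, every symplectic transvection in the chosen factor therefore occurs in $\rho(\Gamma)$, with all other coordinates trivial. These transvections generate $\Sp_{2h}(\F_p)$ \cite[Chapter~III]{A}.
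\end{proof}

\subsection{Counting subspaces}

\begin{lemma}\label{lem:count}
For every $x\in\PGL_{2h}(\F_p)$, the proportion of the coset $x\PSp_{2h}(\F_p)$ which lies in $Z_p$ is at least $\frac1{p+1}$ and at most $\frac1{p-1}$.
\end{lemma}
\begin{proof}
Put $W=x^{-1}L$, a subspace of dimension $h$ which need not be Lagrangian. We have to bound the probability that $sL\cap W\neq0$ for a uniformly chosen $s\in\Sp_{2h}(\F_p)$.

The symplectic group is transitive on lines, so $s$ sends a given line into $W$ with probability $\frac{p^h-1}{p^{2h}-1}=\frac1{p^h+1}$. Summing over the $\frac{p^h-1}{p-1}$ lines of $L$ gives the upper bound.

For the lower bound, let $E$ be spanned by $a_1,b_1$ and $U$ by $a_2,\dots,a_h$. For any $s$, the space $s(U\oplus E)$ has dimension $h+1$ and so meets $W$ non-trivially. Hence $s(U\oplus\lambda)\cap W\neq0$ for at least one of the $p+1$ lines $\lambda\subset E$. The subgroup $\SL(E)<\Sp_{2h}(\F_p)$ fixes $U$ and permutes these lines transitively, and $L=U\oplus\F_pa_1$. So the event holds for a proportion at least $\frac1{p+1}$ of each coset $s\SL(E)$.
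\end{proof}

\section{Mahler measures and primitive roots}
\label{sec:mahler}

In this section we give a criterion modulo $p$ for exponential torsion growth. The \emph{logarithmic Mahler measure} of a non-zero $\Delta\in R$ is
\[ m(\Delta)=\int_0^1\log|\Delta(e^{2\pi i\theta})|\,d\theta. \]
By Kronecker's theorem \cite[Chapter~1]{EW}, $m(\Delta)>0$ unless $\Delta$ is $\pm t^j$ times a possibly empty product of cyclotomic polynomials $\Phi_n$. We use the formula for the growth rate in the following form \cite[Theorem~0.2]{R}; see also \cite{Le}.

\begin{theorem}\label{thm:growth}
Let $N$ be a compact $3$--manifold, and let $N_q$ and $N_\infty$ be the cyclic covers given by a surjection $\pi_1(N)\to\Z$. If $H_1(N_\infty)$ is the cokernel of a square matrix over $R$ with determinant $\Delta\neq0$, then
\[ \lim_{q\to\infty}\frac{\log|H_1(N_q)_\tor|}{q}=m(\Delta). \]
\end{theorem}

The criterion rests on a classical property of cyclotomic polynomials over $\F_p$, whose proof we include.

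\begin{lemma}\label{lem:roots}
Let $\Delta\in R$, and let $\xi,\eta$ be primitive roots modulo a prime $p$. If $\Delta(\xi)=0$ and $\Delta(\eta)\neq0$ in $\F_p$, then $\Delta\neq0$ and $m(\Delta)>0$.
\end{lemma}
\begin{proof}
Over $\F_p$, the polynomial $t^n-1$ vanishes to the same order at $\xi$ and at $\eta$. Indeed, if $p-1$ does not divide $n$ then both orders are zero, and otherwise $t^n-1$ is invariant under $t\mapsto(\eta/\xi)t$. From $t^n-1=\prod_{d\mid n}\Phi_d$ it follows by induction that each $\Phi_n$ vanishes to the same order at $\xi$ and at $\eta$. So $\Delta$, which is clearly non-zero, is not one of the exceptions in Kronecker's theorem.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proof}

We can now state and prove the full version of Theorem~\ref{main1}.

\begin{theorem}\label{thm:precise}
Let $g\geq2$, and let $\sigma:\pi_1(S)\to\Z$ be a surjection which factors through $\pi_1(V)$. Let $\Gamma<\Mod_\sigma$ contain all separating twists, and let $\mu$ be a probability measure on $\Gamma$ whose support generates $\Gamma$ as a semigroup. Let $\mathcal{E}$ be the set of $\varphi\in\Gamma$ for which
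\[ \frac{\log|H_1((N_\varphi)_q)_\tor|}{q} \]
has a positive limit as $q\to\infty$. Then $\mu^{*n}(\mathcal{E})\to1$ as $n\to\infty$.
\end{theorem}

For Theorem~\ref{main1}, take $\Gamma=\Ig$ and the tower with $q=2,4,8,\dots$. For the homology stabilisers of \cite{B+}, which fix a primitive class $a\in\ker(H_1(S)\to H_1(V))$, take $\sigma$ to be the intersection number with $a$.

\subsection{Walks on finite quotients}
By the assumption on $\mu$, there is an $r\geq1$ such that $\mu^{*r}$ gives positive mass to the identity. This number controls the periodicity of the walk in all finite quotients at once.

\begin{lemma}\label{lem:walk}
If $\rho:\Gamma\to G$ is a homomorphism onto a finite group and $X\subset G$, then
\[ \limsup_{n\to\infty}\mu^{*n}(\rho^{-1}X)\leq r\,\frac{|X|}{|G|}. \]
\end{lemma}
\begin{proof}
The induced walk on $G$ is an irreducible Markov chain. Its stationary distribution is uniform, and its period $r'$ divides $r$. By the convergence theorem for such chains \cite[Section~1.8]{N}, the probability of being at a given element at time $n$ tends to $r'/|G|$ along one residue class of $n$ modulo $r'$, and is zero for all other $n$.
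\end{proof}

\subsection{The sieve}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $P$ be a finite set of primes $p\geq11$. Euler's totient function exceeds $2$ at all integers greater than $6$, so each $p\in P$ has primitive roots $\xi_p,\eta_p$ with $\eta_p\neq\xi_p^{\pm1}$. Take $\rho$ and $H$ as in Proposition~\ref{prop:product}, and put $G=\rho(\Gamma)$. Call $p\in P$ a \emph{witness} for an element $(x_p,y_p)_{p\in P}$ of $G$ if $x_p\in Z_p$ and $y_p\notin Z_p$. Let $X\subset G$ be the set of elements without a witness.

If $p$ is a witness for $\rho(\varphi)$, then $\Delta_\varphi(\xi_p)=0\neq\Delta_\varphi(\eta_p)$ by \eqref{eq:zero}. Lemma~\ref{lem:roots} gives $\Delta_\varphi\neq0$ and $m(\Delta_\varphi)>0$, so $\varphi\in\mathcal{E}$ by Lemma~\ref{lem:presentation} and Theorem~\ref{thm:growth}. Hence $\Gamma\setminus\mathcal{E}\subset\rho^{-1}X$.

By Proposition~\ref{prop:product}, $G$ is a union of left cosets of $H$. Each of these is a product of left cosets of the groups $\PSp_{2h}(\F_p)$, so the coordinates of a uniformly chosen element of it are independent. By Lemma~\ref{lem:count}, each $p\in P$ is a witness for this element with probability at least
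\[ \frac1{p+1}\Bigl(1-\frac1{p-1}\Bigr)\geq\frac1{2p}, \]
independently of the other primes. Thus $X$ occupies a proportion at most $\prod_{p\in P}(1-\frac1{2p})$ of every coset, and hence of $G$. Lemma~\ref{lem:walk} now yields
\[ \limsup_{n\to\infty}\mu^{*n}(\Gamma\setminus\mathcal{E})\leq r\prod_{p\in P}\Bigl(1-\frac1{2p}\Bigr). \]
Neither the left side nor $r$ depends on $P$. Since $\sum_p1/p=\infty$, the product can be made arbitrarily small.
\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\varphi\in\Gamma=\Ig$. The first Betti number of a finite Abelian cover of $N_\varphi$ is $\sum_\chi\dim H_1(N_\varphi;\C_\chi)$, where $\chi$ runs over the characters of the deck group. The trivial character contributes $g$. The group $H_1(N_\varphi)=H_1(V)$ has finitely many characters of order at most $d$. So it suffices to fix one of them, of order $\ell\geq2$, and to show that $H_1(N_\varphi;\C_\chi)=0$ with probability tending to $1$.

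As $H_1(V)$ is free Abelian, $\chi=\zeta^\sigma$ for a surjection $\sigma:H_1(V)\to\Z$ and a primitive $\ell$--th root of unity $\zeta$. Consider the long exact sequence given by multiplication with $t-\zeta$ on the complex chains of $(N_\varphi)_\infty$. Since $t-\zeta$ is injective on $H_0$, this sequence and Lemma~\ref{lem:presentation} identify $H_1(N_\varphi;\C_\chi)$ with the cokernel of $B(\varphi)$ at $t=\zeta$. It therefore vanishes unless $\Phi_\ell$ divides $\Delta_\varphi$.

Let $p\geq5$ be a prime with $p\equiv1\pmod\ell$, and let $\xi\in\F_p^\times$ have order $\ell$. If $\Phi_\ell$ divides $\Delta_\varphi$, then $\rho_\xi(\varphi)\in Z_p$ by \eqref{eq:zero}. Proposition~\ref{prop:product}, with $P=\{p\}$, $\xi_p=\xi$ and any admissible $\eta_p$, shows that $\rho_\xi(\Gamma)$ contains $\PSp_{2h}(\F_p)$. Lemmas~\ref{lem:count} and~\ref{lem:walk} then give
\[ \limsup_{n\to\infty}\mu^{*n}\bigl(\{\varphi\mid H_1(N_\varphi;\C_\chi)\neq0\}\bigr)\leq\frac r{p-1}, \]
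and $p$ can be taken arbitrarily large.
\end{proof}

\end{document}
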